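# Sharp invariance principles for coalescing random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Garban and Sen proved that coalescing random walks on ℤ with a fixed step law of finite variance converge to the Brownian web in the tube topology. We give a necessary and sufficient condition for this convergence, for arbitrary step laws that may vary with the scale. For a fixed centred aperiodic law, the condition is membership of the Gaussian domain of attraction. In the stronger path topology, we show that convergence under diffusive scaling holds exactly when the step tail is $o(x^{-3})$. We also prove an invariance principle for general Markov chains and apply it to electrical networks, including critical Galton–Watson trees. The main tool is a bound on the number of surviving particles that holds for every Markov chain.

## 1. Introduction

### 1.1 Setting and previous results

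Let $\xi_n$ be integer-valued random variables and let $h_n,\Delta_n\to0$. From each point $(x,t)$ of $h_n\mathbb Z\times\Delta_n\mathbb Z$ draw an arrow to $(x+h_n\xi_n,t+\Delta_n)$, using independent copies of $\xi_n$. Let $W_n$ be the set of piecewise linear paths that follow the arrows from all lattice points. Let $\mathcal W$ be the Brownian web. We write $t_\gamma$ for the birth time of a path $\gamma$.

The *path topology* of [FINR] is the Hausdorff topology on compact sets of paths for the metric
$$|\tanh t_\gamma-\tanh t_{\gamma'}|+\sup_t\frac{|\tanh\gamma(t\vee t_\gamma)-\tanh\gamma'(t\vee t_{\gamma'})|}{1+|t|}.$$

A *tube* [BGS] is a topological rectangle in a strip $\mathbb R\times[t_0,t_1]$, with a lower face at time $t_0$ and an upper face at time $t_1$. We take the lower face to be the whole section at time $t_0$, as it is for the class $\mathcal T_\square$ on which convergence is tested in [BGS]. Tubes are metrized by the Hausdorff distances between their bodies and between their faces.

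A path *crosses* a tube if its graph runs inside the tube from the lower face to the upper face. Let $\mathrm{Cr}(A)$ be the set of tubes crossed by some path of $A$. The *tube topology* on sets $H$ of tubes is generated by the sets $\{H:H\cap U\neq\emptyset\}$, for $U$ open, and $\{H:T\notin H\}$. Convergence in law is understood through the portmanteau inequalities.

Call $\xi$ *aperiodic* if the difference of two independent copies is not supported on a proper subgroup of ℤ. To my knowledge, the best previous results are the following.

* **Tube topology.** Convergence holds for a fixed centred aperiodic $\xi$ of finite variance [BGS]. Mountford and Ravishankar [MR], following [MRV], prove convergence in a topology of aged paths. They also assume finite variance for the Brownian limit, and they treat certain symmetric laws with non-Gaussian stable limits.
* **Path topology.** Five moments suffice [NRS]. Belhaouari, Mountford, Sun and Valle [BMSV] showed that $3+\varepsilon$ moments suffice and that all moments of order below 3 are necessary.
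* **Other spaces.** An invariance principle is known for the Sierpinski gasket [BGS], building on [EMS]. For general electrical networks there are limit theorems for one walk [C] and for collision measures of independent walks [N].
* **Particle counts.** There are general bounds for reversible chains [O] and for chains with symmetric rates [HLYZ].

### 1.2 New results on the line

Let $Y_n$ be $h_n$ times the sum of $\lfloor1/\Delta_n\rfloor$ independent copies of $\xi_n$, and put
$$\psi_n(\theta)=\Delta_n^{-1}\big(1-|\mathbb Ee^{i\theta h_n\xi_n}|^2\big).$$

**Theorem 1.** *For arbitrary $\xi_n$ and $h_n,\Delta_n\to0$, the following are equivalent.*

(i) *$\mathrm{Cr}(W_n)$ converges in law to $\mathrm{Cr}(\mathcal W)$ in the tube topology.*

(ii) *$Y_n\Rightarrow\mathcal N(0,1)$ and*
$$\int_{-\pi/h_n}^{\pi/h_n}\frac{d\theta}{1+\psi_n(\theta)}\longrightarrow\pi. \tag{1}$$

(iii) *$Y_n\Rightarrow\mathcal N(0,1)$, and for every sequence $x_n\in h_n\mathbb Z$ tending to $0$, the meeting time of independent walks from $0$ and $x_n$ tends to $0$ in probability.*

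The law of $\mathrm{Cr}(\mathcal W)$ is the coalescing Brownian flow $\mathbf P_\infty$ of [BGS], by the appendix of that paper.

**Corollary 2.** *Let $\xi_n=\xi$ and $\Delta_n=1/n$. Then* (i) *holds for some $h_n\to0$ if and only if $\xi$ is aperiodic and centred and $L(x)=\mathbb E[\xi^2;|\xi|\le x]$ is slowly varying.*

For example, a symmetric law with $\mathbb P(\xi=k)\sim c|k|^{-3}$ has infinite variance and gives the Brownian web on the spatial scale $\sqrt{n\log n}$.

**Theorem 3.** *Let $\xi_n=\xi$ be aperiodic and centred with variance $\sigma^2<\infty$. Let $\Delta_n=1/n$ and $h_n=1/(\sigma\sqrt n)$. The closure of $W_n$ converges in law to $\mathcal W$ in the path topology if and only if*
$$x^3\,\mathbb P(|\xi|>x)\to0\qquad(x\to\infty). \tag{2}$$
*In particular, a finite third moment suffices.*

### 1.3 New results on general spaces

Let $(\mathcal S,d)$ be a metric space with compact closed balls and a base point $o$. Let $V_n\subset\mathcal S$ have finitely many points in each ball. Assume $V_n\to F$ for a closed set $F$: each point of $F$ is a limit of points $x_n\in V_n$, and every cluster point of a sequence $x_n\in V_n$ lies in $F$.

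Let $X^n$ be a nonexplosive Markov chain on $V_n$. Its time set $\mathbb T_n$ is either $\Delta_n\mathbb Z$ with $\Delta_n\to0$, or $\mathbb R$, in which case we put $\Delta_n=0$. Let $W_n$ be the set of coalescing paths from all points of $V_n\times\mathbb T_n$, built from independent arrows (Poisson arrows in continuous time). Paths are step functions. On the line they may instead be interpolated linearly, which does not affect the proofs.

Integrals in time use Lebesgue measure, or $\Delta_n$ times counting measure. For a finite set $K$, let $p^K_s$ be the transition kernel of the chain killed on leaving $K$. For a strictly positive probability measure $\nu$ on $K$, put
$$\Gamma_t(K,\nu)=\max_{x\in K}\int_{[0,t)}\sum_{y\in K}\frac{p^K_s(x,y)^2}{\nu(y)}\,ds .$$
Let $\tau$ be the meeting time of two independent chains. Our hypotheses are these.

**(A)** If $x_n\in V_n$ and $x_n\to x\in F$, then $X^n$ started at $x_n$ converges in law, locally uniformly, to a continuous process with law $P_x$.

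**(B)** For every ball $K$ and $\delta>0$, we have $\lim_{\eta\to0}\limsup_n\beta_n(K,\eta,\delta)=0$, where
$$\beta_n(K,\eta,\delta)=\sup\{\mathbb P_{x,y}(\tau>\delta):x,y\in V_n\cap K,\ d(x,y)\le\eta\}.$$

**(C)** For every ball $K$ there are $\nu_n$ with $\limsup_n\Gamma_1(V_n\cap K,\nu_n)<\infty$.

We compare sets of paths after trimming their initial parts, an idea taken from [MRV]. Call $[s,t]\subset[-1/\varepsilon,1/\varepsilon]$ an *$\varepsilon$-window* of $\gamma$ if $t_\gamma\le s\le t-\varepsilon$ and $d(o,\gamma)\le1/\varepsilon$ on $[s,t]$. Write $A\preceq_\varepsilon A'$ if, for each $\gamma\in A$ and each $\varepsilon$-window $[s,t]$ of $\gamma$, some $\gamma'\in A'$ is defined and within $\varepsilon$ of $\gamma$ on $[s+\varepsilon,t]$. Put
$$\mathsf d(A,A')=1\wedge\inf\{\varepsilon: A\preceq_\varepsilon A',\ A'\preceq_\varepsilon A\}.$$
This is a pseudometric, because $(\varepsilon+\eta)^{-1}+\varepsilon\le\eta^{-1}$ when $\varepsilon+\eta\le1$.

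Fix a dense sequence $(x_i,s_i)$ in $F\times\mathbb R$. Take independent paths $X_i$, born at $s_i$, with laws $P_{x_i}$. Let $\gamma_j$ follow $X_j$ until it first meets one of $\gamma_1,\dots,\gamma_{j-1}$, and follow that path afterwards. By induction, paths that meet stay together. Put $W=\{\gamma_i:i\ge1\}$.

**Theorem 4.** *Under* (A), (B) *and* (C) *there is a coupling in which $\mathsf d(W_n,W)\to0$ in probability. The sets $W$ built from two dense sequences can be coupled at distance $0$.*

For reversible walks, Theorem 9 reduces these hypotheses to Croydon's hypotheses for a single walk, continuity of the limit process, and a local geometric condition on the limit space. That condition holds for every nontrivial connected doubling space and for the continuum random tree. All limit processes in this paper are continuous; stable webs are not treated.

## 2. A particle bound for every Markov chain

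Fix a chain with time set $\mathbb T$ and time step $\Delta\ge0$. Start coalescing particles from all points of a finite set $K$, and kill them when they leave $K$. Let $N_t$ be the number of particles at time $t$.

**Proposition 5.** *For every $\nu$ and every positive $t\in\mathbb T$,*
$$\mathbb EN_t\le1600\,\Gamma_t(K,\nu)/t .$$

No reversibility or stationarity is assumed. The idea is to weight each collision by the reciprocal of the mean particle density, so that clustering does not inflate the second moment.

*Proof.* Write $\Gamma=\Gamma_t(K,\nu)$ and $p=p^K$.

**Step 1.** *Start from any $k$ distinct points $x_1,\dots,x_k\in K$. If $u\in\mathbb T$ and $16\Gamma/k\le u\le t$, then on average at least $k/24$ particles are lost by time $u$.*

Run independent killed chains $X^1,\dots,X^k$. Remove particle $j$ when it is killed or when it meets a remaining particle of smaller index. This realizes the coalescing system. Let $D$ be the set of indices removed by time $u$. We may assume $\mathbb E|D|\le k/4$. Define
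$$\rho_s(y)=\sum_ip_s(x_i,y),\qquad w_s(y)=\frac{\mathbf 1\{\rho_s(y)\ge k\nu(y)/4\}}{\rho_s(y)}\le\frac4{k\nu(y)},$$
with $0/0=0$, and
$$J_{ij}=\int_{[0,u)}\mathbf 1\{X^i_s=X^j_s\in K\}\,w_s(X^i_s)\,ds,\qquad J_i=\sum_{j\ne i}J_{ij},\qquad m=\sum_i\mathbb EJ_i .$$

For $s\le u$ we have $\sum_y\rho_s(y)\ge k-\mathbb E|D|\ge3k/4$. The points where $w_s=0$ contribute at most $k/4$ to this sum. Hence
$$m=\int_{[0,u)}\sum_yw_s(y)\Big(\rho_s(y)^2-\sum_ip_s(x_i,y)^2\Big)ds\ge\frac{uk}2-4\Gamma\ge\frac{uk}4 .$$

Given $X^i$, the variables $J_{ij}$, $j\neq i$, are independent. Their conditional means sum to at most $u$, because $w_s\rho_s\le1$. Also, expanding the square and using the Markov property at the earlier time gives
$$\mathbb EJ_{ij}^2\le2\cdot\frac{4\Gamma}k\,\mathbb EJ_{ij}\le\frac u2\,\mathbb EJ_{ij}.$$
Therefore $\mathbb EJ_i^2\le u\,\mathbb EJ_i+\sum_{j\ne i}\mathbb EJ_{ij}^2\le\frac32u\,\mathbb EJ_i$.

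If $i\ne j$ and $J_{ij}>0$, then $i$ or $j$ belongs to $D$. By symmetry of $J_{ij}$ and Cauchy–Schwarz,
$$m\le2\,\mathbb E\sum_{i\in D}J_i\le2\big(\mathbb E|D|\cdot\tfrac32um\big)^{1/2}.$$
Thus $\mathbb E|D|\ge m/(6u)\ge k/24$.

**Step 2.** The function $f(s)=\mathbb EN_s$ is nonincreasing, and we may assume $f(t)>0$. For $s\le t$, let $u(s)$ be the least element of $\mathbb T$ that is at least $32\Gamma/f(s)$. The time-zero term gives $\Gamma\ge\Delta|K|$, so $u(s)\le33\Gamma/f(s)$.

If $s+u(s)\le t$, Step 1 applies at time $s$ on the event $\{N_s\ge f(s)/2\}$. So
$$f(s+u(s))\le f(s)-\tfrac1{24}\mathbb E[N_s;N_s\ge f(s)/2]\le\tfrac{47}{48}f(s),$$
and hence
$$\frac1{f(s+u(s))}-\frac1{f(s)}\ge\frac{u(s)}{47\cdot33\,\Gamma}.$$
Iterate from $s=0$ until $s+u(s)>t$. This takes finitely many steps, since $u(s)\ge32\Gamma/|K|$. The final $s$ satisfies $s\le47\cdot33\,\Gamma/f(t)$ and $t-s\le33\Gamma/f(t)$. Adding these gives $f(t)\le1584\,\Gamma/t$. ∎

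## 3. Proof of Theorem 4

As in [BGS], we combine convergence of finite systems with a particle bound.

Choose $x_i^n\in V_n$ with $x^n_i\to x_i$, and round $s_i$ down to $s_i^n\in\mathbb T_n$. Let $\gamma^n_i\in W_n$ be the path from $(x^n_i,s^n_i)$. For locally uniform convergence, extend paths by constants before their birth.

By (A) and compactness, for every ball $K$ and $\eta>0$,
$$\lim_{\delta\to0}\limsup_n\sup_{x\in V_n\cap K}\mathbb P_x\Big(\sup_{s\le\delta}d(X^n_s,x)>\eta\Big)=0. \tag{3}$$

**Lemma 6.** *There is a coupling in which, for each $i$, $\gamma_i^n\to\gamma_i$ locally uniformly in probability.*

*Proof.* By (A), take independent chains $X^n_i$ from $(x_i^n,s_i^n)$ converging almost surely to $X_i$. The coalescing rule applied to them gives a family with the law of $(\gamma^n_i)_i$. Sample the rest of $W_n$ from its conditional law.

Suppose the claim holds for all $i<j$, and fix such an $i$. The paths $\gamma_i^n$ and $X_j^n$ are independent copies of the chain. Let $\tau^n_i$ be their meeting time, and let $\tau_i$ be that of $\gamma_i$ and $X_j$. We claim that $\tau^n_i\to\tau_i$ in probability in $(-\infty,\infty]$.

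The lower bound follows from uniform convergence and continuity of the limits. For the upper bound, fix $L,\delta,\eta>0$. Choose a ball $K$ that contains both discrete paths up to time $L+1$ with probability close to 1, for all large $n$. Let $T_n$ be the first time in $\mathbb T_n$ at which both are born and within distance $\eta$.

On $\{\tau_i\le L\}$ we have $T_n\le\tau_i+\Delta_n$, outside an event of vanishing probability. By the strong Markov property, the probability that both paths are in $K$ at $T_n$ and $\tau^n_i>T_n+\delta$ is at most $\beta_n(K,\eta,\delta)$. Now (B) proves the claim.

Pass to a subsequence along which all these convergences are almost sure. If $\min_{i<j}\tau_i=\infty$, then $\gamma^n_j\to X_j=\gamma_j$. Otherwise, for large $n$, $X^n_j$ joins a path $\gamma^n_i$ whose index minimizes $\tau_i$. All the corresponding $\gamma_i$ agree from time $\min_i\tau_i$ on. So again $\gamma^n_j\to\gamma_j$. ∎

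Let $\mathcal A_n(m,\varepsilon)$ be the following event: for every $\gamma\in W_n$ and every $\varepsilon$-window $[s,t]$ of $\gamma$, there is $i\le m$ such that $\gamma^n_i$ is defined and equal to $\gamma$ on $[s+\varepsilon,\infty)$.

**Lemma 7.** *For each $\varepsilon\in(0,1)$, $\lim_{m\to\infty}\liminf_n\mathbb P(\mathcal A_n(m,\varepsilon))=1$.*

*Proof.* Let $K=\bar B(o,1/\varepsilon)$ and $K'=\bar B(o,1/\varepsilon+1)$. Let $r_l=l\varepsilon/4$ for $|l|\le4\varepsilon^{-2}+4$, and round these times down to $r_l^n\in\mathbb T_n$. For large $n$ the gaps lie in $[\varepsilon/5,\varepsilon/3]$.

Let $A_l$ be the set of positions at time $r^n_l$ of paths that stay in $K$ throughout $[r^n_{l-1},r_l^n]$. By Proposition 5 and (C), $\sum_l\mathbb E|A_l|\le C_\varepsilon$ for large $n$.

Fix $\kappa>0$. By (B), choose $\eta<1$ with $C_\varepsilon\limsup_n\beta_n(K',\eta,\varepsilon/5)\le\kappa$. Take a finite $\eta/4$-net of $F\cap K$. For each net point $y$ and each $l$, choose $i$ with $d(x_i,y)<\eta/4$ and with $s_i<r_l$ very close to $r_l$. Let $m$ exceed all the chosen indices.

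By (3) and $V_n\to F$, these choices can be made so that the following holds with probability at least $1-\kappa$ for large $n$: for every $l$, each point of $V_n\cap K$ is within $\eta$ of a chosen path at time $r^n_l$.

Condition on the arrows up to time $r^n_l$. A point of $A_l$ within $\eta$ of a chosen path fails to merge with it by time $r^n_{l+1}$ with probability at most $\beta_n(K',\eta,\varepsilon/5)$. So, with probability at least $1-2\kappa-o(1)$, for every $l$ every point of $A_l$ merges with a chosen path by time $r^n_{l+1}$.

For any window $[s,t]$, the interval $[s,s+\varepsilon]$ contains three consecutive grid times. So this event implies $\mathcal A_n(m,\varepsilon)$. ∎

*Proof of Theorem 4.* Define $\mathcal A(m,\varepsilon)$ in the same way for $W$. Take a subsequence along which Lemma 6 holds almost surely. An $\varepsilon$-window of $\gamma_j$ is an $\varepsilon/2$-window of $\gamma^n_j$ for large $n$. Hence $\mathcal A(m,\varepsilon)$ holds whenever $\mathcal A_n(m,\varepsilon/2)$ holds infinitely often along the subsequence. Lemma 7 then gives $\mathbb P(\mathcal A(m,\varepsilon))\to1$ as $m\to\infty$.

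Suppose that $\Delta_n<\varepsilon/2$, that $\mathcal A_n(m,\varepsilon/2)$ and $\mathcal A(m,\varepsilon)$ hold, and that $d(\gamma^n_i,\gamma_i)\le\varepsilon$ on $[-1/\varepsilon,1/\varepsilon]$ for all $i\le m$. Then $\mathsf d(W_n,W)\le\varepsilon$. Letting $n\to\infty$ and then $m\to\infty$ proves convergence.

Given two dense sequences, interlace them. By Lemma 6, the two resulting subfamilies have the required laws. In Lemma 7 the chosen paths can be taken from either subfamily. So the subfamilies are almost surely at distance 0. ∎

## 4. The tube topology

We use the following standard facts about the Brownian web [FINR, SSS].

* It is the closure of coalescing Brownian motions from any deterministic countable dense set, and it is compact.
* It is closed under restricting a path to a later birth time, and its paths do not cross.
* It contains the constant paths $\pm\infty$ with every birth time. Its other paths are finite at finite times.
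* Its restrictions to disjoint time intervals are independent. Almost surely there is exactly one path from a given point, and it is a Brownian motion.
* For $s<t$, the positions at time $t$ of paths born by time $s$ form a stationary point process of finite intensity.

In particular $\mathsf d(W,\mathcal W)=0$ when the $P_x$ are Brownian laws.

**Lemma 8.** *Let $A_n$ be sets of continuous paths with $\mathsf d(A_n,\mathcal W)\to0$. Then $\mathrm{Cr}(A_n)\to\mathrm{Cr}(\mathcal W)$ in the tube topology.*

*Proof.* Take $\varepsilon_n>\mathsf d(A_n,\mathcal W)$ tending to 0. We check the two kinds of generating sets.

Suppose $\gamma\in\mathcal W$ crosses a tube $T$, with times $t_0<t_1$, belonging to an open set $U$. For large $n$, some $\gamma_n\in A_n$ is within $\varepsilon_n$ of $\gamma$ on $[t_0+\varepsilon_n,t_1]$. Let $\theta_n$ be the increasing affine map from $[t_0,t_1]$ onto this interval. The maps
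$$(x,t)\mapsto\big(x-\gamma(t)+\gamma_n(\theta_nt),\ \theta_nt\big)$$
are homeomorphisms between strips and converge uniformly to the identity. For large $n$, the image of $T$ is a tube in $U$ crossed by $\gamma_n$.

Suppose next that $T$ is crossed by some $\gamma_n\in A_n$ for infinitely many $n$. Choose paths of $\mathcal W$ born at $t_0+\varepsilon_n$ and within $\varepsilon_n$ of $\gamma_n$ up to time $t_1$. They have a subsequential limit in $\mathcal W$, born at $t_0$. The body and upper face of $T$ are closed, so this limit crosses $T$. ∎

### 4.1 Conditions (ii) and (iii) are equivalent and imply (i)

Assume $Y_n\Rightarrow\mathcal N(0,1)$. For arrays with i.i.d. rows, this implies functional convergence to Brownian motion, by Skorokhod's theorem [K, Theorem 16.14]. So (A) holds. Convergence of the characteristic functions also gives $\psi_n(\theta)\to\theta^2$.

Let $Z_k$ be the difference of two independent rescaled walks after $k$ steps, with $Z_0=0$. Put $q_n=(1+\Delta_n)^{-1}$. For $x\in h_n\mathbb Z$, Fourier inversion gives
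$$G_n(x):=\frac{\Delta_n}{h_n}\sum_{k\ge0}q_n^{k+1}\mathbb P(Z_k=x)=\frac1{2\pi}\int_{-\pi/h_n}^{\pi/h_n}\frac{\cos\theta x}{1+\psi_n(\theta)}\,d\theta .$$
By symmetry of $Z$ and the strong Markov property,
$$\mathbb E_{0,x}\,q_n^{\tau/\Delta_n}=G_n(x)/G_n(0). \tag{4}$$
Condition (1) says that $G_n(0)\to1/2$. Fatou's lemma always gives $\liminf G_n(0)\ge1/2$.

If (1) holds, Scheffé's lemma gives $G_n(x_n)\to1/2$ whenever $x_n\to0$. Then (4) gives (iii).

Conversely, assume (iii), which by translation invariance gives (B). Fix $\varepsilon>0$. By (4), there is $\eta>0$ such that $G_n(x)\ge(1-\varepsilon)G_n(0)$ for $|x|\le\eta$ and large $n$. The probability measure $\sum_xh_nG_n(x)\delta_x$ has characteristic function $1/(1+\psi_n)$, so it converges weakly to $\frac12e^{-|x|}dx$. Evaluating it on $[-\eta,\eta]$ gives
$$2\eta(1-\varepsilon)\limsup G_n(0)\le\eta .$$
This proves (1).

Finally, for a ball $K$ and $\nu_n$ uniform on $K_n=K\cap h_n\mathbb Z$,
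$$\Gamma_1(K_n,\nu_n)\le|K_n|\Delta_n\sum_{k\Delta_n<1}\mathbb P(Z_k=0)\le e^2|K_n|h_nG_n(0)$$
once $\Delta_n\le1$. So (1) implies (C). Theorem 4 and Lemma 8, applied along almost surely convergent subsequences, give (i).

### 4.2 Condition (i) implies the central limit theorem

The difficulty is that a tube might be crossed by an atypical path. We first force the crossing through a narrow stem.

For $0<r<1/4$, let $T_r=[-r,r]\times[-1+r,-r]$, with its horizontal sides as faces. Let $p(r)$ be the probability that $\mathcal W$ crosses $T_r$. This function is positive and nondecreasing. It satisfies $p(0+)=0$, because paths born by time $-3/4$ have finite intensity at time $-1/2$.

Fix a continuity point $r$ of $p$, and $0<r''<r'<r$. For large $n$, choose lattice times $a_n\in[-1+r',-1+r]$ and $b_n\in[-r,-r']$. Let $A_n$ be the set of positions at time $b_n$ of paths that stay in $[-r,r]$ throughout $[a_n,b_n]$.

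Paths ending at different points use disjoint sets of arrows. The van den Berg–Kesten–Reimer inequality [R] bounds the probability that two events occur disjointly, in a finite product space, by the product of their probabilities. It applies once we identify all arrow values that leave $[-r,r]$. For $x\ne y$ it gives
$$\mathbb P(x,y\in A_n)\le\mathbb P(x\in A_n)\,\mathbb P(y\in A_n),$$
a version of Arratia's negative correlation inequality [Ar]. Hence $\mathbb E|A_n|^2\le\mathbb E|A_n|+(\mathbb E|A_n|)^2$, and
$$\mathbb P(A_n\neq\emptyset)\ge\frac{\mathbb E|A_n|}{1+\mathbb E|A_n|}.$$
If $A_n\ne\emptyset$ then $T_r$ is crossed, and this is a closed event. So (i) gives
$$\limsup_n\mathbb E|A_n|\le\frac{p(r)}{1-p(r)}. \tag{5}$$

Let $I=(a,b)$ and write $I^s=(a+s,b-s)$. Consider the closed set
$$C=\{(x,t):|x|\ge r',\ -1+r'\le t\le-r'\}\cup\{(x,t):x\notin I^r,\ 1-2r\le t\le1\}.$$
Let $U$ be the open set of tubes that avoid $C$, start before $-1+r'$ and end after 1. A continuous path crosses a tube in $U$ exactly when it is born before $-1+r'$ and its graph avoids $C$. For the nontrivial direction, take a thin tube around the graph.

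Such a path of $W_n$ passes through $A_n$ at time $b_n$ and lies in $I^r$ after $\lfloor1/\Delta_n\rfloor$ further steps. By the Markov property,
$$\mathbb P(\mathrm{Cr}(W_n)\cap U\ne\emptyset)\le\mathbb E|A_n|\cdot\mathbb P(Y_n\in I).$$
In the Brownian web, continue from the leftmost endpoint of a crossing of $T_{r''}$. With $B$ a standard Brownian motion, this gives
$$\mathbb P(\mathrm{Cr}(\mathcal W)\cap U\ne\emptyset)\ge p(r'')\,\mathbb P\big(B_u\in I^{2r}\text{ for all }|u-1|\le2r\big).$$
Combine these bounds with (i) and (5), and let $r''\uparrow r$:
$$\liminf_n\mathbb P(Y_n\in I)\ge(1-p(r))\,\mathbb P\big(B_u\in I^{2r}\text{ for all }|u-1|\le2r\big).$$
Letting $r\to0$ gives $\liminf_n\mathbb P(Y_n\in I)\ge\mathbb P(B_1\in I)$ for every bounded open interval $I$. Thus $Y_n\Rightarrow\mathcal N(0,1)$.

### 4.3 Condition (i) implies fast meeting

Suppose that, along a subsequence, $x_n\to0$ and $\mathbb P_{0,x_n}(\tau>2\delta)\ge c>0$. By §4.2, the two independent walks converge to independent Brownian motions from 0.

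Choose $M,\kappa>0$ so that, with probability above $1-c/2$, both Brownian motions stay in $(-M,M)$ until time $\delta$ and end more than $3\kappa$ apart. Divide $[-M,M]$ into finitely many closed intervals $I_j$ of length at most $\kappa$. For small $\eta$, let $T^j$ be the tube with body
$$([-\eta,\eta]\times[0,\eta^3])\cup([-M,M]\times[\eta^3,\delta])$$
and upper face $I_j\times\{\delta\}$.

Consider the closed event that two of these tubes with disjoint upper faces are crossed. A Brownian motion stays in $(-\eta,\eta)$ until time $\eta^3$ with probability tending to 1. So, for small $\eta$, the event has probability at least $c/4$ for $W_n$, for large $n$ in the subsequence.

For $\mathcal W$, noncrossing bounds its probability by the probability that Brownian motions from $\pm2\eta$ have not met by time $\delta$. This tends to 0 with $\eta$, contradicting (i). So (i) implies (iii), and Theorem 1 is proved. ∎

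### 4.4 Proof of Corollary 2

Aperiodicity is necessary, by (iii) with $x_n=h_n$.

We use the classical criterion for Gaussian attraction [F, XVII.5]. For nondegenerate $\xi$, we have $Y_n\Rightarrow\mathcal N(0,1)$ for some $h_n\to0$ exactly when $\xi$ is centred and $L$ is slowly varying. In that case
$$f(u):=1-|\mathbb Ee^{iu\xi}|^2\sim u^2L(1/u)\qquad(u\downarrow0).$$

It remains to verify (1). By aperiodicity, $f$ is positive on $(0,\pi]$, so $f(u)\asymp u^2(1+L(1/u))$ there. Potter's bound for slowly varying functions gives
$$\psi_n(\theta)=nf(\theta h_n)\ge c\,\theta^{3/2}\psi_n(1),\qquad1\le\theta\le\pi/h_n .$$
Since $\psi_n(\theta)\to\theta^2$, dominated convergence proves (1). ∎

**Example.** Condition (1) is not redundant. Let $\xi_n$ be uniform on $\{-M_n,\dots,M_n\}$, with $\Delta_n=1/n$ and $h_n=(n\operatorname{Var}\xi_n)^{-1/2}$. The central limit theorem holds for every sequence $M_n\ge1$. On the range of integration, $c\min(\theta^2,n)\le\psi_n(\theta)\le n$. So (1) holds exactly when $nh_n\to\infty$. The webs therefore converge to the Brownian web if and only if $M_n=o(\sqrt n)$.

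## 5. Proof of Theorem 3

Write $\ell=\sqrt n$. For necessity and tightness we use unscaled coordinates.

**Necessity.** This is the large-jump argument of [BMSV]. If (2) fails, then $\ell^3\mathbb P(|\xi|>\ell)\ge c$ along a sequence of integers $\ell$. With probability bounded below, one of the $\ell^3$ arrows starting in $[0,\ell)\times[0,\ell^2)$ has displacement exceeding $\ell$. This violates the equicontinuity required for tightness.

**Tightness.** Assume (2). Almost surely only finitely many arrows meet each bounded box, so each $\overline{W_n}$ is compact. By Arzelà–Ascoli and continuity of the paths, it suffices to prove the following.

*For each $M$ and $\varepsilon$, with probability tending to 1 as $\ell\to\infty$ and then $\delta\to0$, every path segment of duration at most $\delta\ell^2$ in the box $[-M\ell,M\ell]\times[-M\ell^2,M\ell^2]$ has displacement at most $C_0\ell(\varepsilon+\delta^{1/4})$, where $C_0$ is absolute.*

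As in [BMSV], we work over dyadic time scales. Constants $C$ below depend only on $M$ and the law of $\xi$.

The expected number of arrows that meet the box and have displacement exceeding $\varepsilon\ell$ is at most
$$C\ell^2\,\mathbb E\big[\ell+|\xi|\,;\,|\xi|>\varepsilon\ell\big].$$
This tends to 0 by (2). So, at a cost of $3\varepsilon\ell$, we may take the segment to have integer endpoints $s<t$ and ignore its first step.

The random walk $S_k$ with step $\xi$ satisfies the Hoffmann-Jørgensen type bound
$$\mathbb P\Big(\max_{k\le m}|S_k|>x\Big)\le m\,\mathbb P(|\xi|>x/8)+\Big(\frac{64\sigma^2m}{x^2}\Big)^4. \tag{6}$$
Indeed, if no step exceeds $x/8$, the walk must make four successive displacements exceeding $x/8$. The strong Markov property and Kolmogorov's inequality bound the probability of this.

Let $K=[-M\ell,M\ell]\cap\mathbb Z$. Call a point $(y,u)$ of the box a *level-$j$ point* if $2^j$ divides $u$ and some path stays in $K$ throughout the integer times of $[u-2^j,u]$ and is at $y$ at time $u$. We have $\sum_y\mathbb P(S_k=y)^2\le C(k+1)^{-1/2}$. Proposition 5, with $\nu$ uniform, therefore bounds the expected number of level-$j$ points at a given time by $C\ell2^{-j/2}$. For $2^j\le\ell^2$, their expected total number is at most $C\ell^32^{-3j/2}$.

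For each $j\ge0$ with $v_j:=2^j/\ell^2\le\delta$, put
$$d_j=\ell\big(\varepsilon2^{-j/12}+v_j^{1/4}\big)\ge\sqrt\ell .$$
Call a level-$j$ point *bad* if the path from it moves more than $d_j$ within $3\cdot2^j$ steps. Let $\omega(x)=\sup_{y\ge x}y^3\mathbb P(|\xi|>y)$. By the Markov property and (6), the expected number of bad points is at most
$$C\sum_{j:v_j\le\delta}\Big(\varepsilon^{-3}2^{-j/4}\,\omega(\sqrt\ell/8)+v_j^{1/2}\Big)\le C\varepsilon^{-3}\omega(\sqrt\ell/8)+C\delta^{1/2}.$$
By (2), this tends to 0 as $\ell\to\infty$ and then $\delta\to0$.

Suppose there are no bad points, and consider a segment on $[s,t]$ as above. Let $u_j$ be the least multiple of $2^j$ with $u_j\ge s+2^j$. Then $u_0=s+1$ and $0<u_{j+1}-u_j\le3\cdot2^j$. If $u_j\le t$, then $v_j\le\delta$ and the segment is at a level-$j$ point at time $u_j$. Its displacement on $[s+1,t]$ is therefore at most
$$\sum_{j:v_j\le\delta}d_j\le20\,\ell(\varepsilon+\delta^{1/4}).$$
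This proves tightness.

**Identification of the limit.** Return to scaled coordinates. Conditions (A)–(C) hold by §4. Let $m_{n,k}\in\mathbb N\cup\{\infty\}$ be the least $m$ for which $\mathcal A_n(m,1/k)$ holds.

Take a joint subsequential limit of $\overline{W_n}$, $(\gamma_i^n)_i$ and $(m_{n,k})_{k\ge2}$, and use Skorokhod's representation theorem. By Lemma 7, each $m_{n,k}$ is almost surely eventually constant and finite. By Lemma 6, the limit $\mathcal X$ of $\overline{W_n}$ contains the Brownian web $\mathcal W=\overline{\{\gamma_i\}}$.

Let $\gamma\in\mathcal X$, and write it as a limit of paths $\gamma^n\in W_n$. Suppose $t>t_\gamma$ is finite and $\gamma(t)$ is finite. For a suitable $k$, the interval $[t-1/k,t]$ is a $1/k$-window of $\gamma^n$ for all large $n$. Hence $\gamma$ equals some $\gamma_i$ on $[t,\infty)$, so $\gamma|_{[t,\infty)}\in\mathcal W$.

If there is no such $t$, then $\gamma$ is one of the trivial paths at infinity, which belong to $\mathcal W$. Otherwise let $t_*$ be the infimum of these times. Since $\mathcal W$ is closed, $\gamma|_{[t_*,\infty)}\in\mathcal W$. If $t_*>t_\gamma$, this path would start from $\pm\infty$ at a finite time and later be finite, which is impossible in $\mathcal W$. So $t_*=t_\gamma$ and $\gamma\in\mathcal W$. Hence $\mathcal X=\mathcal W$. ∎

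## 6. Electrical networks and the continuum random tree

Let $V_n$ be a connected recurrent network with conductances $c_n$, of finite sum at each vertex. Let $\mathcal E_n$ be its energy form and $R_n$ its effective resistance, and assume that $R_n$-balls are finite. Given positive weights $\mu_n$, let $X^n$ jump from $x$ to $y$ at rate $c_n(x,y)/\mu_n(x)$.

Let $(F,R)$ be a resistance metric space with a Radon measure $\mu$ of full support, whose form is regular and recurrent, as in [C]. We assume Croydon's convergence hypothesis:

**(R)** The spaces $(V_n,R_n)$ and $(F,R)$ are isometrically embedded in $\mathcal S$, with $V_n\to F$ and $\mu_n\to\mu$ vaguely. For some $o_n\in V_n$ with $o_n\to o\in F$,
$$\lim_{r\to\infty}\liminf_nR_n\big(o_n,V_n\setminus B(o_n,r)\big)=\infty .$$

Under (R), the walk from $o_n$ converges in the Skorokhod space of $\mathcal S$ to the process on $(F,R,\mu)$ started at $o$ [C, Theorem 1.2 and its spatial version in Section 7]. Since $|R_n(x,D)-R_n(y,D)|\le R_n(x,y)$, any convergent sequence of vertices can serve as $o_n$. So (A) holds if the limit process is continuous.

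Call $x\in F$ *screened* if there is an integer $Q$ with the following property. For arbitrarily small $r>0$, there is a nonempty set of at most $Q$ points $y_i\in F$ such that

* $r\le R(x,y_i)\le Qr$ for each $i$, and
* every continuous path in $F$ from $x$ to $F\setminus B(x,Qr)$ meets $\bigcup_iB(y_i,r/5)$.

Both $Q$ and the scales $r$ may depend on $x$. In a connected metrically doubling space with more than one point, every point is screened: take a maximal $r/5$-separated subset of the sphere of radius $r$. This covers the line and the Sierpinski gasket, with any $\mu$ as above.

**Theorem 9.** *Assume* (R). *If the limit process is continuous and every point of $F$ is screened, then the conclusions of Theorem 4 hold.*

*Proof.* We use the inequality $|f(x)-f(y)|^2\le R_n(x,y)\,\mathcal E_n(f)$. We also use the standard properties [C, Lemma 3.1; Ki] of the Green density $g_D$, with respect to $\mu_n$, of the walk killed on a nonempty set $D$:
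$$g_D(u,v)=g_D(v,u)\le g_D(u,u)=R_n(u,D),\qquad g_D(u,u)-g_D(u,v)\le R_n(u,v).$$

**Condition (C).** Let $K\subset V_n$ be finite with diameter at most $L$, and let $x\in K$. Put $f(y)=\int_0^\infty e^{-s}p^K_s(x,y)\,ds/\mu_n(y)$. Then $\mathcal E_n(f)\le f(x)$ and $\int f\,d\mu_n\le1$. Comparing $f(x)$ with $\min_Kf$ gives
$$f(x)\le\mu_n(K)^{-1}+\sqrt{Lf(x)},\qquad\text{so}\qquad f(x)\le2\mu_n(K)^{-1}+L .$$
Take $\nu=\mu_n/\mu_n(K)$ on $K$. By reversibility,
$$\Gamma_1(K,\nu)=\mu_n(K)\max_x\int_0^1\frac{p^K_{2s}(x,x)}{\mu_n(x)}\,ds\le\frac{e^2}2\big(2+L\mu_n(K)\big).$$
Vague convergence of $\mu_n$ gives (C).

**A positive chance of meeting.** Fix $x\in F$ and vertices $u_n,v_n\to x$. We show that, for every $\delta>0$,
$$\liminf_n\mathbb P_{u_n,v_n}(\tau\le\delta)\ge c:=\frac1{28Q^2}. \tag{7}$$
This is a small-scale version of the Green kernel criterion of Barlow, Peres and Sousi [BPS].

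Take a screen at a scale $r<1/(2Q)$, and vertices $y^n_i\to y_i$. Put
$$A_n=\bigcup_i\{z\in V_n:R_n(z,y^n_i)\le R_n(u_n,y_i^n)/4\},\qquad D_n=A_n\cup\big(V_n\setminus B(x,2Qr)\big).$$
All estimates below are for large $n$.

We first use a standard covering argument (see [Ki]). Let $f_i$ be the voltage with $f_i(u_n)=1$ and $f_i(y^n_i)=0$. Its energy is $1/R_n(u_n,y^n_i)$, so $f_i\le1/2$ on the $i$th set defining $A_n$. The function $\min_i(2f_i-1)^+$ equals 1 at $u_n$, vanishes on $A_n$, and has energy at most $4\sum_i\mathcal E_n(f_i)$. Hence
$$R_n(u_n,A_n)\ge r/(5Q).$$

For $z\notin D_n$ we have $g_{D_n}(z,z)\le R_n(z,y_1^n)\le4Qr$. The hitting time $T$ of $D_n$ therefore satisfies
$$\mathbb E_{u_n}T\le4Qr\,\mu_n(B(x,1))\le C_xr. \tag{8}$$

In particular $T$ is tight. Also $A_n$ contains $V_n\cap B(y_i,0.24r)$ for each $i$. A walk that is uniformly within $r/50$ of a continuous path in $F$ from $x$ thus hits $A_n$ no later than it leaves $B(x,2Qr)$. By (A), $\mathbb P_{u_n}(X^n_T\notin A_n)\to0$. The strong Markov property gives
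$$g_{A_n}(u_n,u_n)\le g_{D_n}(u_n,u_n)+\mathbb P_{u_n}(X^n_T\notin A_n)\,g_{A_n}(u_n,u_n).$$
It follows that $g_{D_n}(u_n,u_n)\ge r/(6Q)$, and so $g_{D_n}(u_n,v_n)\ge r/(7Q)$.

Let $X,X'$ be independent walks from $u,v$, killed on $D_n$. By reversibility,
$$\mathbb E_{u,v}\int_0^\infty\frac{\mathbf 1\{X_s=X'_s,\text{ both alive}\}}{\mu_n(X_s)}\,ds=\tfrac12g_{D_n}(u,v).$$
Applying the strong Markov property at $\tau$ yields
$$g_{D_n}(u_n,v_n)\le4Qr\,\mathbb P_{u_n,v_n}(\tau<T).$$
With (8), this gives $\liminf_n\mathbb P_{u_n,v_n}(\tau\le\delta)\ge c-C_xr/\delta$. Letting $r\to0$ proves (7).

**Condition (B).** Put
$$b(\delta)=\lim_{\eta\to0}\limsup_n\sup_{u,v\in V_n\cap B(x,\eta)}\mathbb P_{u,v}(\tau>\delta).$$
Let $u_n,v_n\to x$ and $0<s<\delta/2$. By the Markov property at time $s$, $\mathbb P_{u_n,v_n}(\tau>\delta)$ is at most
$$\mathbb P(\text{either walk is outside }B(x,\eta)\text{ at time }s)+\mathbb P_{u_n,v_n}(\tau>s)\sup_{u,v\in V_n\cap B(x,\eta)}\mathbb P_{u,v}(\tau>\delta/2).$$
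Let $n\to\infty$, then $s\to0$, then $\eta\to0$. The sequences were arbitrary, so (3) and (7) give $b(\delta)\le(1-c)\,b(\delta/2)$. Iterating gives $b\equiv0$. Compactness of balls now gives (B). ∎

The continuum random tree (CRT) is not doubling, but Theorem 9 still applies to it.

**Lemma 10.** *Almost surely, every point of the CRT is screened.*

*Proof.* By scaling, it suffices to treat the tree coded by an excursion $e$ under Itô's measure $\mathbf n$, on the event that its duration $\zeta$ is at most 1. Let $\mu$ be the mass measure.

For $k\in\mathbb Z$, let $M_k(y)$ count the components of $\{z:d(y,z)>2^{-k}\}$ that reach distance $2^{1-k}$ from $y$. Put $U_n(y)=\sum_{k\le n}M_k(y)$. At the root, $M_k$ is the number of upcrossings of $[2^{-k},2^{1-k}]$ by $e$.

We have $\mathbf n(\sup e\ge2^{-n})\le C2^n$. After $e$ hits $2^{-n}$, the exponents of the successive dyadic levels it visits form a nearest-neighbour walk with up-probability $1/3$. At step $m$, this walk is at or above its starting level with probability at most $(2\sqrt2/3)^m$. If $U_n(\mathrm{root})\ge an$, this happens for some $m\ge an$. Hence, for a large absolute integer $a$,
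$$\mathbf n\big(U_n(\mathrm{root})\ge an\big)\le C2^{-4n}.$$

The law of the tree is invariant under re-rooting at a $\mu$-random point [DL]. So
$$\mathbf n\big[\mu\{y:U_n(y)\ge an\};\ \zeta\le1\big]\le C2^{-4n}.$$
By Markov's inequality and Borel–Cantelli, $\mu\{y:U_n(y)\ge an\}\le2^{-3n}$ for all large $n$, almost everywhere.

Since $e$ is $2/5$-Hölder, every ball of radius $2^{-n-1}$ has mass at least $c(e)2^{-5n/2}$. So, for large $n$, every $x$ is within $2^{-n-1}$ of a point $y$ with $U_n(y)<an$. Some $k\in[n/2,n]$ then has $1\le M_k(y)\le2a$.

Put $r=2^{-k-1}$, and let the $y_i$ be the base points of these $M_k(y)$ components. Then $r\le d(x,y_i)\le3r$. Every continuous path from $x$ to distance $6r$ enters one of the components, so it passes through some $y_i$. Thus $x$ is screened, with $Q=\max(6,2a)$. ∎

Let $V_n$ be a critical Galton–Watson tree with offspring variance $\sigma^2\in(0,\infty)$, conditioned to have $n$ vertices. Give each edge length and resistance $\sigma/(2\sqrt n)$, and each vertex mass $1/n$. The walk then crosses each incident edge at rate $2n^{3/2}/\sigma$. These trees converge in law to the CRT in the Gromov–Hausdorff–Prokhorov sense [Al]. Realize this convergence almost surely.

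**Corollary 11.** *For almost every realization of the trees, coalescing random walks started from all space-time points converge, in the sense of Theorem 4, to coalescing Brownian motions on the CRT.*

*Proof.* Hypothesis (R) holds, its last condition being automatic because the diameters are bounded. Brownian motion on the CRT is continuous [C2]. Apply Lemma 10 and Theorem 9. ∎
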